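# The small-mass limit for systems of stochastic wave equations: pointwise friction and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Debussche proved the Smoluchowski–Kramers approximation for systems of stochastic damped wave equations whose friction matrix depends on the state but is constant in space. They had to exclude pointwise friction $g(x,u(t,x))$. We treat pointwise, possibly nonsymmetric, friction in every dimension and for finite-energy data. In dimensions one and two we prove global convergence with the sharp rate. In higher dimensions we identify all limit points, prove convergence while the limit is regular, and show that finite-energy solutions of the limit equation need not be unique. In the original setting we weaken the assumptions on the data, reach the endpoint norms, and obtain a sharp rate.

## 1. Introduction

### 1.1. Setting

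Let $\mathcal O\subset\mathbb R^d$ be a smooth bounded domain and $\Delta$ the Dirichlet Laplacian on $L^2(\mathcal O;\mathbb R^r)$. Let $H^s$ be the domain of $(-\Delta)^{s/2}$. Fix $T>0$ and write $C_TX=C([0,T];X)$ and $L^p_TX=L^p(0,T;X)$. We study, as $\mu\to0$,
$$
du^\mu=v^\mu dt,\qquad \mu\,dv^\mu=\big(\Delta u^\mu-G(u^\mu)v^\mu+f(u^\mu)\big)dt+\sigma(u^\mu)\,dW, \tag{1.1}
$$
with deterministic data $(u_0^\mu,v_0^\mu)$. Here $\sigma\,dW=\sum_k\sigma_k\,dW_k$, the $W_k$ are independent Brownian motions, and norms of $\sigma$ include an $\ell^2$ sum over $k$.

The friction matrices satisfy $\xi\cdot G\xi\ge\gamma|\xi|^2$ for some $\gamma>0$ and need not be symmetric. We consider two cases.

**(N) Nonlocal friction.** The map $G:H^1\to\mathbb R^{r\times r}$ is of class $C_b^2$, and for some $\kappa\in(1,2)$,
$$
\begin{aligned}
\|f(h)\|_{H^1}+\|\sigma(h)\|_{H^1}&\le C(1+\|h\|_{H^1}),\\
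\|f(h')-f(h)\|_{H^1}+\|\sigma(h')-\sigma(h)\|_{H^1}&\le C(1+\|h\|_{H^2})\|h'-h\|_{H^1},\\
\|\sigma(h)\|_{H^2}&\le C(1+\|h\|_{H^2}+\|h\|_{H^\kappa}^2).
\end{aligned}
$$
In this case put $H=H^1$ and $V=H^2$.

**(P) Pointwise friction.** We have $G(h)(x)=g(x,h(x))$ with $g\in C_b^2(\overline{\mathcal O}\times\mathbb R^r;\mathbb R^{r\times r})$. Likewise $f(h)(x)=f(x,h(x))$ and $\sigma(h)(x)=\sigma(x,h(x))$. The function $f$ is Lipschitz, $\sigma$ is bounded and Lipschitz with values in $\ell^2(\mathbb R^r)$, and $\sigma(x,0)=0$ for $x\in\partial\mathcal O$. In this case put $H=L^2$ and $V=H^1$.

Let $A=G^{-1}$, and let $A'(h)[k]$ be its derivative in the direction $k$, taken pointwise in case (P). Define a symmetric bilinear map $B(h)$ and the noise-induced drift by
$$
B(h)(z,z)=\int_0^\infty A'(h)\big[e^{-sG(h)}z\big]e^{-sG(h)}z\,ds,\qquad S(h)=\sum_kB(h)\big(\sigma_k(h),\sigma_k(h)\big).
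$$
The limit equation is
$$
du_*=\big[A(u_*)(\Delta u_*+f(u_*))+S(u_*)\big]dt+A(u_*)\sigma(u_*)\,dW,\qquad u_*(0)=u_0\in H^1. \tag{1.2}
$$
In case (N), $S$ is the drift of [1]. In case (P), it is the finite-dimensional drift of [7], evaluated at each $x$.

A *solution* of (1.1) is adapted and has paths in $C_T(V\times H)$. A *solution* of (1.2) is adapted and has paths in $C_TH^1\cap L^2_TH^2$. The stochastic basis may depend on $\mu$. Whenever $u^\mu$ and $u_*$ are compared, they are driven by the same $W$. Set
$$
\Lambda_\mu=1+\|u_0^\mu\|_V^2+\mu\|v_0^\mu\|_H^2 .
$$
We write $X_\mu=O_{\mathbb P}(c_\mu)$ if $\lim_{n\to\infty}\limsup_{\mu\to0}\mathbb P(|X_\mu|>nc_\mu)=0$.

### 1.2. Previous results

The small-mass limit with constant friction goes back to Cerrai and Freidlin [2]. Cerrai and Xi [3] treated pointwise friction for a single equation, by writing $g(u)\partial_tu$ as a time derivative. This is not possible for general systems. The recent extensions [4, 5] also concern a single equation.

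Bréhier and Lei [6] obtained rates for constant friction and additive noise, including every strong order below $\mu^{1/2}$ for trace-class noise. For matrix friction in finite dimensions, see [7, 8].

For systems with state-dependent friction, the best result I know is the main theorem of Cerrai and Debussche [1]. Their hypotheses imply (N), and under them both equations have unique solutions. They take data in $H^3\times H^2$, bounded in energy, with $u_0^\mu\to u_0$ in $H^1$ and
$$
\mu^\delta\Lambda_\mu+\mu^{1+\delta}\big(\|u_0^\mu\|_{H^3}^2+\mu\|v_0^\mu\|_{H^2}^2\big)\to0\quad\text{for some }\delta\in(0,\tfrac12).
$$
They prove, without a rate, that
$$
u^\mu\to u_*\ \text{ in probability in }C_TH^\varrho\cap L^p_TH^\vartheta,\qquad \varrho<1,\quad 1\le\vartheta<2,\quad p<\tfrac2{\vartheta-1}. \tag{1.3}
$$
They state explicitly that their estimates do not allow pointwise friction.

### 1.3. New results

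**Theorem 1 (nonlocal friction).** Assume (N), and let $u^\mu$ and $u_*$ solve (1.1) and (1.2). If $u_0^\mu\to u_0$ in $H^1$ and $\mu\Lambda_\mu\to0$, then
$$
\|u^\mu-u_*\|_{C_TH^1}+\|u^\mu-u_*\|_{L^2_TH^2}
=O_{\mathbb P}\Big(\|u_0^\mu-u_0\|_{H^1}+\sqrt{\mu\Lambda_\mu}+\sqrt{\mu\log(1/\mu)}\Big).
$$

This strengthens the theorem of [1] under its own hypotheses. The $H^3$ assumption disappears, $\delta=1$ is allowed, all endpoints in (1.3) are reached, and there is a rate.

In Theorems 2–4 we assume **(P), that $\sup_\mu\Lambda_\mu<\infty$, and that $u_0^\mu\to u_0$ in $L^2$.**

**Theorem 2 (pointwise friction, every dimension).** Equation (1.1) has a solution on some stochastic basis. For any choice of solutions, $\|u^\mu\|_{C_TH^1}=O_{\mathbb P}(1)$. Along every sequence $\mu\to0$, the laws of $u^\mu$ are tight in $C_TH^\varrho\cap L^2_TH^1$ for each $\varrho<1$. Every limit point is the law of a solution of (1.2).

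**Theorem 3 (rates for $d\le2$).** Let $d\le2$ and $e_\mu=\|u_0^\mu-u_0\|_{L^2}+\sqrt\mu$.

(a) Equation (1.2) has a pathwise unique solution on every stochastic basis.

(b) For each fixed $t\in[0,T]$,
$$
\begin{aligned}
\|u^\mu-u_*\|_{L^2_TH^1}+\|u^\mu(t)-u_*(t)\|_{L^2}&=O_{\mathbb P}(e_\mu),\\
\|u^\mu-u_*\|_{C_TL^2}&=O_{\mathbb P}\big(e_\mu+\sqrt{\mu\log(1/\mu)}\big).
\end{aligned}
$$

(c) Suppose also that $f(x,0)=0$ on $\partial\mathcal O$, that $(u^\mu,v^\mu)\in C_T(H^2\times H^1)$, and that $\mu\|u_0^\mu\|_{H^2}^2+\mu^2\|v_0^\mu\|_{H^1}^2$ is bounded. Then $\|u^\mu\|_{L^2_TH^2}=O_{\mathbb P}(1)$, and (1.3) holds.

For $d\ge3$, call $(u_*,\zeta)$ a *regular solution* if $\zeta\le T$ is a stopping time, $u_*$ solves (1.2) on $[0,\zeta]$, and $u_*\in L^2(0,\zeta;W^{2,d})$ almost surely. Here the filtration is the augmented filtration of $W$.

**Theorem 4 ($d\ge3$).** Let $d\ge3$ and $\sigma\in C_b^2(\overline{\mathcal O}\times\mathbb R^r;\ell^2)$.

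(a) For every regular solution and every $\varrho<1$,
$$
\sup_{t\le\zeta}\|u^\mu-u_*\|_{H^\varrho}+\|u^\mu-u_*\|_{L^2(0,\zeta;H^1)}\to0\quad\text{in probability}.
$$

(b) If $u_0\in C^2(\overline{\mathcal O})\cap H^1$, there is a regular solution with $\zeta>0$ almost surely. One can take $\zeta=T$ if $\sup|g-I|$ is below a constant depending only on $\mathcal O$, $r$ and $T$.

(c) For $u_0\in H^1$, uniqueness for (1.2) can fail in every dimension $d\ge3$, even with $r=2$ and $f=\sigma=0$.

**Theorem 5 (sharpness).** In the setting of Theorem 3, or of Theorem 1 with $\Lambda_\mu$ bounded, suppose that $\sigma(u_0)\ne0$. Then
$$
\frac{\sqrt\mu}{\|u^\mu-u_*\|_{L^2_TH}}=O_{\mathbb P}(1),\qquad
\frac{\sqrt{\mu\log(1/\mu)}}{\|u^\mu-u_*\|_{C_TH}}=O_{\mathbb P}(1).
$$

Our estimates are in probability, not in moments. As in [1], the noise is $H^1$-valued, and so is smoother than in [3, 6]. No rate is claimed for pointwise friction when $d\ge3$.

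**Method.** We split the velocity into a truncated Ornstein–Uhlenbeck process and a remainder, and build a Lyapunov functional that separates frequencies at $\mu^{-1/2}$. Velocity splitting is familiar for constant friction [9]. Frequency-weighted cross terms come from the theory of partially dissipative systems [10]. The linear and quadratic correctors are those of the perturbed test function method, as in [1, 8]. The main new estimate is Proposition 8.

## 2. Splitting the velocity

Sections 2–4 treat both cases, under the assumptions of Theorem 1 or Theorem 2.

Put $\varepsilon=\sqrt\mu$, take $\mu$ small, and write $u,v$ for $u^\mu,v^\mu$. Coefficients without an argument are evaluated at $u$, and a subscript $*$ means evaluation at $u_*$. The inner product and norm of $H$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, so that $\|h\|_V^2=\langle-\Delta h,h\rangle$. The letter $M$ denotes a continuous local martingale starting at zero.

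In case (P), let $\tau=T$ and let $|z|$ be the pointwise Euclidean norm. In case (N), let $|z|=\|z\|$, fix $K>\|u_0\|$, and set
$$
\tau=T\wedge\inf\{t:\ \|u_*\|\ge K\ \text{ or }\ \|u\|\ge K+1\ \text{ or }\ \varepsilon\|u\|_V\ge1\}.
$$
We work on $[0,\tau]$. Constants may depend on $K$ but not on $\mu$. In both cases $|\sigma|\le\sigma_\infty$ for some constant $\sigma_\infty\ge1$, and $\xi\cdot A\xi\ge\gamma_1|\xi|^2$ for some $\gamma_1>0$.

The matrix $e^{-sG}$ is bounded by $e^{-\gamma s}$, and its first derivatives by $Cse^{-\gamma s}$. Hence $B$ has $C_b^1$ coefficients, and
$$
|A'[k]z|+|B(k,z)|\le C|k||z|,\qquad |B'[k](z,z)|\le C|k||z|^2,\qquad 2B(z,Gz)=A'[z]z. \tag{2.1}
$$
The last identity follows by differentiating $B(e^{-sG}z,e^{-sG}z)$ at $s=0$.

**Lemma 6 (Gronwall).** Let $X,Y,\alpha,\beta\ge0$ be adapted, with $X$ a continuous semimartingale and $X(0)$ deterministic. Suppose that
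$$
dX+Y\,dt\le(\alpha X+\beta)\,dt+dM,\qquad \int_0^\tau\alpha=O_{\mathbb P}(1),\qquad X(0)+\int_0^\tau\beta=O_{\mathbb P}(c_\mu).
$$
Then $\sup_{t\le\tau}X+\int_0^\tau Y=O_{\mathbb P}(c_\mu)$.

*Proof.* For large $n$, stop when $\int\alpha$ reaches $n$ or $X(0)+\int\beta$ reaches $nc_\mu$. Up to this time,
$$
e^{-n}\Big(X(t)+\int_0^tY\Big)\le nc_\mu+\int_0^te^{-\int_0^s\alpha}\,dM .
$$
The right side is a nonnegative local martingale, so it exceeds $n^2c_\mu$ with probability at most $1/n$. Let $\mu\to0$ and then $n\to\infty$. ∎

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
$$
c_0=\gamma/(2\sigma_\infty^2),\qquad L^2=4c_0^{-1}\log(1/\mu).
$$
Thus $L\to\infty$ and $\varepsilon L\to0$. Setting $\sigma=0$ after $\tau$, define $Z$ by
$$
dZ=-\mu^{-1}GZ\,dt+\varepsilon^{-1}\chi\sigma\,dW,\qquad Z(0)=0,\qquad \chi=\chi_0(|Z|/L). \tag{2.2}
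$$
Let $\eta=(1-\chi)\sigma$, and define
$$
m=1+\varepsilon^{-1}\|\eta\|+\begin{cases}\|Z\|_{L^{4d}}^2&\text{in case (P)},\\ \|Z\|^2&\text{in case (N)}.\end{cases}
$$

**Lemma 7.** Equation (2.2) has a solution that is a continuous $V$-valued Itô process. It satisfies $|Z|\le L$ and $\sup_t\mathbb E\,m(t)^2\le C$.

*Proof.* Replace $GZ$ by $G\pi(Z)$, where $\pi$ is the radial retraction onto $\{|z|\le L\}$. The coefficients are then Lipschitz in $H$. After stopping when $\|u\|_V$ reaches a given level, they also have linear growth in $V$, with deterministic constants.

The Picard iterates therefore converge in $H$ and are bounded in $L^2(\Omega\times(0,T);V)$. Their limit lies in this space, so the integrals in the equation converge in $V$. In case (P), the stochastic Fubini theorem gives a version that solves the equation for almost every $x$.

Where $|Z|\ge L$, the noise vanishes and the drift of $|Z|^2$ is nonpositive. Hence $|Z|\le L$, and $Z$ solves (2.2).

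By Itô's formula, the drift of $e^{c_0|Z|^2}$ is at most
$$
\mu^{-1}c_0e^{c_0|Z|^2}(\sigma_\infty^2-\gamma|Z|^2)\le\mu^{-1}\big(C-e^{c_0|Z|^2}\big).
$$
So $\mathbb Ee^{c_0|Z|^2}\le C$, uniformly in $t$, and in $x$ in case (P). This bounds all moments of $|Z|$. It also gives $\mathbb P(|Z|>L/2)\le C\mu$, and therefore $\mathbb E\|\eta\|^2\le C\mu$. ∎

The remaining velocity $w=v-\varepsilon^{-1}Z$ satisfies
$$
du=(w+\varepsilon^{-1}Z)\,dt,\qquad \mu\,dw=(\Delta u-Gw+f)\,dt+\eta\,dW,\qquad w(0)=v_0^\mu. \tag{2.3}
$$
Since $u$ is absolutely continuous in time, the product rule gives
$$
\varepsilon\,d(AZ)=\big(-\varepsilon^{-1}Z+A'[Z+\varepsilon w]Z\big)dt+\chi A\sigma\,dW. \tag{2.4}
$$

## 3. The uniform estimate

Define
$$
J=(1-\mu\Delta)^{-1},\qquad \bar u=Ju,\qquad q=\Delta\bar u,\qquad D^2=\langle q,\Delta u\rangle=\|q\|^2+\mu\|q\|_V^2 .
$$
The operators $J$ and $1-J=-\mu\Delta J$ are contractions on $H$ and on $V$. The spectral theorem also gives
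$$
\begin{gathered}
\varepsilon\|Jh\|_V\le\|h\|,\qquad \|(1-J)h\|\le\varepsilon\|h\|_V,\\
\|u-\bar u\|\le\mu D,\qquad \|u-\bar u\|_V\le\varepsilon D\le\|u\|_V .
\end{gathered} \tag{3.1}
$$
Let $Q=\big\||Z|(1+|\nabla u|)\big\|_{L^2}$ in case (P), and $Q=0$ in case (N). Set
$$
\mathcal E=1+\|u\|_V^2+\mu\|w\|^2+\mu\|Z\|_V^2,\qquad \mathcal D^2=\|w\|^2+D^2+\|Z\|_V^2+Q^2 .
$$

**Proposition 8.** We have $\displaystyle\sup_{t\le\tau}\mathcal E+\int_0^\tau\mathcal D^2\,dt=O_{\mathbb P}(\Lambda_\mu)$.

*Proof.* **Step 1: bounds on the coefficients.** In case (P), $|\nabla G|+|\nabla A|+|\nabla B|\le C(1+|\nabla u|)$. In case (N), the matrices $G$, $A$ and $A'[k]$ are constant in space. In both cases we obtain
$$
\begin{gathered}
\langle GZ,Z\rangle_V\ge\gamma\|Z\|_V^2-CQ\|Z\|_V,\qquad Q\le CL(1+\|u\|_V),\\
\|AZ\|_V+L^{-1}\|B(Z,Z)\|_V\le C(\|Z\|_V+Q),\\
\|\chi\sigma\|_V\le\|\sigma\|_V+CL^{-1}\|Z\|_V .
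\end{gathered} \tag{3.2}
$$

Put $\mathcal R=Q^2+m^2+\|f\|^2+\|\sigma\|_V^2$. We claim that for every $\delta>0$ and all sufficiently small $\mu$,
$$
\mathcal R\le\delta D^2+C_\delta m^2\mathcal E. \tag{3.3}
$$

In case (P), only $Q$ needs attention. Let $1/p=1/2-1/(4d)$. Sobolev embedding and interpolation give $\|\nabla\bar u\|_{L^p}^2\le C\|u\|_VD$. Splitting $u=\bar u+(u-\bar u)$, we find
$$
Q^2\le Cm+Cm\|u\|_VD+C\mu L^2D^2 .
$$
Since $\mu L^2\to0$, this proves (3.3).

In case (N), only the term $\|u\|_{H^\kappa}^4$ in $\|\sigma\|_V^2$ needs attention. As $\|u\|\le K+1$ and $\kappa<2$, interpolation gives $\|u\|_{H^\kappa}^4\le\delta\|u\|_V^4+C_\delta$. On $[0,\tau]$,
$$
\|u\|_V^4\le C\|\bar u\|_V^4+C\|u-\bar u\|_V^4\le C\big(\|u\|^2+\mu\|u\|_V^2\big)D^2\le CD^2 .
$$
This again proves (3.3).

**Step 2: the functional.** For constants $a,b>0$, let
$$
\Phi=1+\tfrac12\|u\|_V^2+\tfrac\mu2\|w\|^2-\varepsilon\langle q,AZ\rangle-a\mu\langle q,w\rangle+b\mu\|Z\|_V^2 .
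$$
By (3.1) and (3.2),
$$
\mu|\langle q,w\rangle|\le\varepsilon\|w\|\|u\|_V,\qquad
\varepsilon|\langle q,AZ\rangle|=\varepsilon|\langle\bar u,AZ\rangle_V|\le C\varepsilon\|u\|_V\big(\|Z\|_V+L(1+\|u\|_V)\big).
$$
Thus $c\,\mathcal E\le\Phi\le C\mathcal E$ if $a\le1/4$, $b$ is large and $\mu$ is small.

**Step 3: the drifts.** The identities in (i) and (iii) are justified by applying Itô's formula to each eigenmode of (2.3) and summing.

(i) The drift of $\frac12\|u\|_V^2+\frac\mu2\|w\|^2$ is
$$
-\langle Gw,w\rangle+\langle f,w\rangle+\tfrac1{2\mu}\|\eta\|^2+\varepsilon^{-1}\langle u,Z\rangle_V .
$$
By (3.1), its last term is at most $-\varepsilon^{-1}\langle q,Z\rangle+D\|Z\|_V$.

(ii) By (2.4) and $\partial_tq=\Delta Jv$, the drift of $-\varepsilon\langle q,AZ\rangle$ is
$$
\varepsilon^{-1}\langle q,Z\rangle-\langle q,A'[Z+\varepsilon w]Z\rangle+\langle J(Z+\varepsilon w),AZ\rangle_V .
$$
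Its last two terms are bounded by
$$
CD(m+\varepsilon L\|w\|)+C(\|Z\|_V+\|w\|)(\|Z\|_V+Q).
$$
The singular terms in (i) and (ii) cancel. For fixed $a$ and small $\mu$, the sum of these two drifts is therefore at most
$$
-\tfrac\gamma2\|w\|^2+\tfrac a4D^2+C_a(\|Z\|_V^2+\mathcal R).
$$

(iii) Since $\|(1-J)v\|\le\|w\|+\|Z\|_V$, the drift of $-\mu\langle q,w\rangle$ is
$$
-D^2+\langle q,Gw-f\rangle+\langle(1-J)v,w\rangle\le-\tfrac12D^2+C_1(\|w\|^2+\|Z\|_V^2+\mathcal R).
$$

(iv) By (3.2) and $L\to\infty$, the drift of $\mu\|Z\|_V^2$ is
$$
-2\langle GZ,Z\rangle_V+\|\chi\sigma\|_V^2\le-\gamma\|Z\|_V^2+C\mathcal R .
$$

Choose $a\le1/4$ with $aC_1\le\gamma/4$, and then choose $b$ large. The drift of $\Phi$ is then at most $-2c\,\mathcal D^2+C\mathcal R$ for some $c>0$. Using (3.3) with $\delta$ small, we get
$$
d\Phi+c\,\mathcal D^2dt\le Cm^2\Phi\,dt+dM. \tag{3.4}
$$
Since $\Phi(0)\le C\Lambda_\mu$, Lemmas 6 and 7 finish the proof. ∎

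## 4. The corrected equation

By (2.1)–(2.3) and the product rule,
$$
\begin{aligned}
\mu\,dB(Z,Z)&=\big(-A'[Z]Z+\chi^2S+\varepsilon B'[Z+\varepsilon w](Z,Z)\big)dt+2\varepsilon\chi B(Z,\sigma)\,dW,\\
\mu\,d(AJw)&=\big(Aq+AJ(f-Gw)+\varepsilon A'[Z+\varepsilon w]Jw\big)dt+AJ\eta\,dW .
\end{aligned}
$$
In case (P), these identities hold for almost every $x$. Define
$$
U=u+\varepsilon AZ+\mu B(Z,Z)+\mu AJw .
$$
Adding the two identities to (2.4) and to the equation for $u$ gives
$$
dU=\big[A\big(q+f+(1-J)(Gw-f)\big)+S+R\big]dt+(A\sigma+\Xi)\,dW, \tag{4.1}
$$
where
$$
\begin{aligned}
R&=\varepsilon A'[w]Z+\varepsilon A'[Z+\varepsilon w]Jw+\varepsilon B'[Z+\varepsilon w](Z,Z)+(\chi^2-1)S,\\
\Xi&=2\varepsilon\chi B(Z,\sigma)-A(1-J)\eta .
\end{aligned}
$$
Since $\varepsilon|Z|\le1$ and $|S|\le C|\sigma|$,
$$
|R|\le C(\varepsilon|Z|+\mu|Jw|)(|w|+|Jw|+|Z|^2)+C|\eta|,\qquad \|\Xi\|\le C\varepsilon m, \tag{4.2}
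$$
and
$$
\|U-u\|\le C\varepsilon(\|Z\|+\mathcal E^{1/2})\le C\varepsilon(L+\mathcal E^{1/2}). \tag{4.3}
$$

## 5. Proof of Theorem 1

Put $\rho=U-u_*$. By (4.1), its drift is
$$
A\Delta(\bar u-u_*)+A(1-J)(Gw-f)+(A-A_*)\Delta u_*+(Af+S-A_*f_*-S_*)+R .
$$
We apply the variational Itô formula [15, Theorem 4.2.5] to $\|\rho\|^2$.

The matrix $A$ is constant in space, so (3.1) and (3.2) give $\|U-\bar u\|_V\le C\varepsilon\mathcal D$. The first three terms of the drift, paired with $\rho$, are therefore at most
$$
-\gamma_1\|\rho\|_V^2+C\varepsilon(1+\mathcal D)\|\rho\|_V+C\|u-u_*\|\|u_*\|_V\|\rho\|_V .
$$
On $[0,\tau]$, assumption (N) gives
$$
\|Af+S-A_*f_*-S_*\|+\|A\sigma-A_*\sigma_*\|\le C(1+\|u_*\|_V)\|u-u_*\| .
$$
By (4.2), $\|R\|\le C\varepsilon m^{1/2}(\|w\|+m)+C\mu\|w\|^2$. Hence
$$
\langle R,\rho\rangle\le C(m+\mu\|w\|^2)\|\rho\|^2+C\mu(\|w\|^2+m^2).
$$
Now use $\|u-u_*\|\le\|\rho\|+\|U-u\|$, (4.3) and Young's inequality. We obtain
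$$
d\|\rho\|^2+\gamma_1\|\rho\|_V^2dt\le(\alpha\|\rho\|^2+\beta)\,dt+dM,
$$
with
$$
\alpha=C(m+\mu\|w\|^2+\|u_*\|_V^2),\qquad
\beta=C\mu\big[\mathcal D^2+m^2+(1+\|u_*\|_V^2)(L^2+\mathcal E)\big].
$$
Proposition 8 and $\mu\Lambda_\mu\to0$ give $\int_0^\tau\alpha=O_{\mathbb P}(1)$ and $\int_0^\tau\beta=O_{\mathbb P}(\mu\Lambda_\mu+\mu L^2)$. Also $\|\rho(0)\|\le\|u_0^\mu-u_0\|+C\sqrt{\mu\Lambda_\mu}$.

Lemma 6, together with (4.3) and $\|U-u\|_V\le C\varepsilon\mathcal D$, proves the asserted estimate on $[0,\tau]$.

In particular, $\sup_{t\le\tau}\|u-u_*\|\to0$ in probability. By Proposition 8, the same is true of $\sup_{t\le\tau}\varepsilon\|u\|_V$. Therefore
$$
\limsup_{\mu\to0}\mathbb P(\tau<T)\le\mathbb P(\|u_*\|_{C_TH}\ge K).
$$
Letting $K\to\infty$ completes the proof. ∎

## 6. Proof of Theorem 2

**Existence.** Fix $\mu$. By the usual energy estimate, the spectral Galerkin approximations of (1.1) are bounded in $L^2(\Omega;L^\infty_T(H^1\times L^2))$. Their positions are therefore tight in $C_TL^2$.

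Apply Skorokhod's theorem jointly to the positions, these norms and $W$. Almost surely, the positions converge in $C_TL^2$ and their time derivatives converge weakly in $L^2_TL^2$. This suffices to pass to the limit in $g(\cdot,u)v$ and in the other drift terms.

For the stochastic integrals we use [11, Lemma 2.1]: if the driving Wiener processes converge uniformly in probability, and their adapted integrands converge in probability in $L^2(0,T)$, then the integrals converge.

The limit solves a linear wave equation with $L^2$-valued forcing and noise. It is therefore continuous in $H^1\times L^2$.

**Tightness.** For any family of solutions, Proposition 8 gives
$$
K_\mu:=\|u\|_{C_TH^1}+\|D\|_{L^2(0,T)}=O_{\mathbb P}(1).
$$
Let $\varphi$ be an eigenfunction of $\Delta$. By (4.2) and (3.1),
$$
\|R\|_{L^1}\le C\varepsilon(m+\|w\|)^2,\qquad
|\langle A(1-J)(Gw-f),\varphi\rangle|\le C_\varphi\varepsilon(\|w\|+\|f\|)\mathcal E^{1/2}.
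$$
Hence (4.1)–(4.3) yield
$$
\langle u(t)-u_0^\mu,\varphi\rangle=\int_0^t\langle A(q+f)+S,\varphi\rangle\,ds+\int_0^t\langle A\sigma,\varphi\rangle\,dW+r_\mu(t), \tag{6.1}
$$
where $\sup_t|r_\mu|\to0$ in probability.

The first integrand is $O_{\mathbb P}(1)$ in $L^2(0,T)$, and the second is bounded. So $\langle u,\varphi\rangle$ is tight in $C[0,T]$ along every sequence $\mu\to0$.

Let $\Pi_\lambda$ be the projection onto the eigenvalues of $-\Delta$ above $\lambda$. By (3.1),
$$
\|\Pi_\lambda u\|_{C_TH^\varrho}+\|\Pi_\lambda u\|_{L^2_TH^1}\le\big(\lambda^{(\varrho-1)/2}+\lambda^{-1/2}+\varepsilon\big)K_\mu .
$$
Together with the tightness of each mode, this proves tightness.

**Identification.** Apply Skorokhod's theorem to $(u^\mu,W,K_\mu)$ along a subsequence, and call the limit position $\tilde u$. The limiting $W$ is a Wiener process for the filtration generated by $(\tilde u,W)$, because independence of future increments passes to the limit.

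Almost surely $K_\mu$ is bounded. So $\tilde u\in L^\infty_TH^1\cap L^2_TH^2$, and $q\rightharpoonup\Delta\tilde u$ in $L^2_TL^2$. Moreover, $A$, $f$, $S$ and $A\sigma$ converge strongly in $C_TL^2$. We can therefore pass to the limit in (6.1), and we obtain (1.2).

The drift of $\tilde u$ lies in $L^2_TL^2$, and its noise coefficient lies in $L^2_T\ell^2(H^1)$. By [15, Theorem 4.2.5] for the triple $H^2\subset H^1\subset L^2$, we have $\tilde u\in C_TH^1$. ∎

## 7. Proof of Theorem 3

For $d\le2$ we have the Ladyzhenskaya and Agmon inequalities
$$
\|h\|_{L^4}^2\le C\|h\|_{L^2}\|h\|_{W^{1,2}},\qquad \|h\|_{L^\infty}^2\le C\|h\|_{L^2}\|h\|_{W^{2,2}} .
$$
The second gives $\varepsilon\|Jw\|_{L^\infty}\le C\|w\|$.

Let $u_*$ be a solution of (1.2) on the same basis as $u$. Put $\rho=U-u_*$ and
$$
\Gamma=\mathcal E^{1/2}(m+\mathcal D)+\|\Delta u_*\|\ge1 .
$$
By Lemma 7 and Proposition 8, $\int_0^T\Gamma^2=O_{\mathbb P}(1)$.

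**Step 1: size of the corrections.** By (3.1) and Ladyzhenskaya's inequality,
$$
\|u-\bar u\|_{L^4}^2\le C\mu D\|u\|_V,\qquad \|\mu Jw\|_{L^4}^2\le C\mu\|w\|\cdot\varepsilon\|w\|,\qquad \|\varepsilon Z\|_{L^4}^2\le C\mu m .
$$
Each right side is at most $C\mu\Gamma$. Also
$$
\mu\|AJw\|_V\le C\mu\|Jw\|_V+C\mu\|Jw\|_{L^\infty}(1+\|u\|_V)\le C\varepsilon\Gamma .
$$
Together with (3.2), these bounds show that
$$
\|h\|_{L^4}^2\le C\mu\Gamma\quad\text{and}\quad\|h\|_V\le C\varepsilon\Gamma\qquad\text{for }h=U-u,\ u-\bar u,\ U-\bar u. \tag{7.1}
$$

Since $\nabla u$ is only in $L^2$, we replace $A$ by $\bar A=A(\bar u)$ before integrating by parts. Let
$$
\tilde R=R+(A-\bar A)\big(q+f+(1-J)(Gw-f)\big).
$$
Hölder's inequality, (4.2) and the preceding bounds give
$$
\|\tilde R\|_{L^{4/3}}\le C\varepsilon\Gamma^{3/2}. \tag{7.2}
$$

**Step 2: the difference estimate.** The drift of $\rho$ is
$$
\bar A\Delta(\bar u-u_*)+\bar A(1-J)(Gw-f)+(\bar A-A_*)(\Delta u_*+f_*)+\tilde R+\bar A(f-f_*)+(S-S_*).
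$$
For fixed $\mu$ it belongs to $L^2_TL^2$, because $Z$ and $Jw$ are bounded. So Itô's formula applies to $\|\rho\|^2$. Put
$$
\Theta=\Gamma\|\rho\|\|\rho\|_V+\mu\Gamma^2 .
$$

We have $\|\nabla\bar A\|_{L^4}^2\le C(1+\|u\|_VD)\le C\Gamma$, and so $\big\||\nabla\bar A||\rho|\big\|_{L^2}^2\le C\Theta$. The first two terms of the drift, paired with $\rho$, equal
$$
-\langle\rho,\bar A^{\mathsf T}\rho\rangle_V+\langle U-\bar u,\bar A^{\mathsf T}\rho\rangle_V+\langle Gw-f,(1-J)(\bar A^{\mathsf T}\rho)\rangle .
$$
By (3.1) and (7.1), this is at most
$$
-\gamma_1\|\rho\|_V^2+C\|\rho\|_V\Theta^{1/2}+C\varepsilon\Gamma(\|\rho\|_V+\Theta^{1/2})
\le-\tfrac34\gamma_1\|\rho\|_V^2+C\Theta .
$$
The third term contributes at most $C\Gamma(\|\rho\|_{L^4}^2+\|U-\bar u\|_{L^4}^2)\le C\Theta$. By (7.2), the fourth contributes at most
$$
C\varepsilon\Gamma^{3/2}\|\rho\|_{L^4}\le C\big(\mu\Gamma^2+\Gamma\|\rho\|_{L^4}^2\big)\le C\Theta .
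$$
Finally, $f$, $S$ and $A\sigma$ are pointwise Lipschitz. The remaining terms and the Itô correction are thus bounded by $C(\|\rho\|^2+\|U-u\|^2+\|\Xi\|^2)\le C\Theta$. Young's inequality now gives
$$
d\|\rho\|^2+\gamma_1\|\rho\|_V^2dt\le C\Gamma^2(\|\rho\|^2+\mu)\,dt+dM. \tag{7.3}
$$

**Proof of (a).** Step 2 also applies to two solutions $u,u_*$ of (1.2). In that case take $U=\bar u=u$, $J=1$, $\mu=0$, $\tilde R=\Xi=0$ and
$$
\Gamma=(1+\|u\|_V)(1+\|\Delta u\|)+\|\Delta u_*\|\in L^2(0,T).
$$
Then $e^{-C\int_0^t\Gamma^2}\|\rho(t)\|^2$ is a nonnegative local supermartingale starting at zero, so $\rho=0$.

Theorem 2 provides a solution on some basis. Weak existence and pathwise uniqueness imply strong existence, by the Yamada–Watanabe theorem [12]. This proves (a).

**Proof of (b).** We have $\|\rho(0)\|\le Ce_\mu$. By (7.3) and Lemma 6,
$$
\|\rho\|_{C_TL^2}+\|\rho\|_{L^2_TH^1}=O_{\mathbb P}(e_\mu).
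$$
To pass from $U$ to $u$, use (7.1), (4.3) and $\mathbb E\|Z(t)\|^2\le C$.

**Proof of (c).** Let $\Psi=\mu\|\Delta u\|^2+\mu^2\|v\|_V^2$. Its drift is
$$
2\mu\langle f-Gv,v\rangle_V+\|\sigma\|_V^2\le-\tfrac32\gamma\mu\|v\|_V^2+C\mu\big\||v|(1+|\nabla u|)\big\|_{L^2}^2+C\mathcal E .
$$
Write $v=w+\varepsilon^{-1}Z$ and use $\varepsilon\|w\|_V\le\varepsilon\|v\|_V+\|Z\|_V$. Then
$$
\begin{aligned}
\mu\big\||v|(1+|\nabla u|)\big\|_{L^2}^2&\le2Q^2+C\mu\|w\|\|w\|_V(1+\|u\|_V\|\Delta u\|)\\
&\le2Q^2+C(\varepsilon\|v\|_V+\Gamma)\,\Gamma\,(1+\Psi^{1/2}).
\end{aligned}
$$
So the drift of $\Psi$ is at most $-\gamma\mu\|v\|_V^2+C\Gamma^2(1+\Psi)$.

The process $-\mu\langle\Delta u,w\rangle$ is bounded in absolute value by $(\Psi\mathcal E)^{1/2}$. Its drift is
$$
\mu\langle v,w\rangle_V-\|\Delta u\|^2+\langle\Delta u,Gw-f\rangle\le-\tfrac12\|\Delta u\|^2+2\mu\|v\|_V^2+C\Gamma^2 .
$$
For small $a'>0$, the process $X=\Phi+\Psi-a'\mu\langle\Delta u,w\rangle$ is comparable to $\mathcal E+\Psi$. Using (3.4), we get
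$$
dX+\tfrac{a'}2\|\Delta u\|^2dt\le C\Gamma^2X\,dt+dM .
$$
Since $X(0)$ is bounded, Lemma 6 gives $\|u\|_{L^2_TH^2}=O_{\mathbb P}(1)$. Interpolation with the $C_TH^1$ bound and part (b) yields (1.3). ∎

## 8. Proof of Theorem 5

Choose an eigenfunction $\varphi$ with $\|\varphi\|=1$ such that
$$
s(t)=\sum_k\langle A_*\sigma_{*,k}(t),\varphi\rangle^2
$$
satisfies $s(0)>0$. The process $s$ has bounded paths and is continuous at $0$. In case (N), continuity uses $u_0\in H^2$, which follows from the boundedness of $\Lambda_\mu$.

The process $X=\langle u_*,\varphi\rangle$ is the sum of a function in $W^{1,2}(0,T)$ and a local martingale $M$ with $d\langle M\rangle=s\,dt$. Define
$$
\omega_2(h)=\|X(\cdot+h)-X\|_{L^2(0,T-h)},\qquad \omega_\infty(h)=\sup_{|t-t'|\le h}|X(t)-X(t')| .
$$
We claim that, as $h\to0$,
$$
\frac{\omega_2(h)^2}h\to\int_0^Ts\,dt>0\ \text{ in probability},\qquad
\liminf\frac{\omega_\infty(h)}{\sqrt{h\log(1/h)}}>0\ \text{ a.s.} \tag{8.1}
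$$

The $W^{1,2}$ part contributes $O(h)$ to $\omega_2$ and $O(\sqrt h)$ to $\omega_\infty$, so it is negligible.

For the first claim, localize so that $s$ is bounded by a constant. The variables $(M_{t+h}-M_t)^2-\int_t^{t+h}s$ have second moments $O(h^2)$, and they are orthogonal for disjoint intervals. Their integral in $t$, divided by $h$, therefore has second moment $O(h)$.

For the second claim, write $M$ as a time-changed Brownian motion. Then apply Lévy's modulus of continuity on an interval where $s\ge s(0)/2$.

On the other hand, for $p=2$ and $p=\infty$,
$$
\omega_p(h)\le2\|u-u_*\|_{L^p_TH}+h\|v\|_{L^p_TH}.
$$
Put $\ell_2=1$ and $\ell_\infty=\sqrt{\log(1/\mu)}$. Since $v=w+\varepsilon^{-1}Z$, Lemma 7 and Proposition 8 give $\|v\|_{L^p_TH}=O_{\mathbb P}(\ell_p/\varepsilon)$. In case (N), the stopping time is removed as in Section 5.

Take $h=\delta\mu$. By (8.1), for each $\theta>0$ there are $c,C>0$, independent of $\delta$, such that
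$$
2\|u-u_*\|_{L^p_TH}\ge\varepsilon\ell_p\,(c\sqrt\delta-C\delta)
$$
with probability at least $1-\theta$ for all small $\mu$. Choosing $\delta$ small proves the theorem. ∎

## 9. Proof of Theorem 4

### Part (a)

Let $\tilde u$ and $u_*$ solve (1.2) on a common basis with the same data, and suppose that $u_*\in L^2(0,\zeta;W^{2,d})$. Put $\rho=\tilde u-u_*$.

The drift of $\rho$ is $A(\tilde u)\Delta\rho+F$, where $|F|\le C|\rho|(1+|u_*|+|\Delta u_*|)$. Its noise coefficient $\Sigma$ satisfies $|\nabla\Sigma|\le C|\nabla\rho|+C|\rho|(1+|\nabla u_*|)$. Since $H^1\subset L^{2d/(d-2)}$,
$$
\|F\|_{L^2}+\|\Sigma\|_{H^1}\le C(1+\|u_*\|_{W^{2,d}})\|\rho\|_{H^1}.
$$
Itô's formula gives, on $[0,\zeta]$,
$$
d\|\rho\|_{H^1}^2+\gamma_1\|\Delta\rho\|_{L^2}^2dt\le C(1+\|u_*\|_{W^{2,d}}^2)\|\rho\|_{H^1}^2dt+dM .
$$
Hence $\tilde u=u_*$ on $[0,\zeta]$.

Now repeat the compactness argument of Section 6, adjoining $(u_*(\cdot\wedge\zeta),\zeta)$ to the random variables. This pair is a fixed adapted functional of $W$. It remains so in the limit, because its joint law with $W$ does not depend on $\mu$. Every limit of $u^\mu$ thus agrees with $u_*$ on $[0,\zeta]$. The error in (a) therefore tends to zero in law, and hence in probability.

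### Part (b)

For $2\le p<\infty$, let $\mathcal W_p=W^{1,p}(0,T;L^p)\cap L^p_T(W^{2,p}\cap W_0^{1,p})$. We use two maximal regularity theorems.

* If $A_0\in C(\overline{\mathcal O};\mathbb R^{r\times r})$ has uniformly positive symmetric part, then $\partial_t-A_0\Delta$ is an isomorphism from $\{y\in\mathcal W_p:y(0)=0\}$ onto $L^p_TL^p$ [13, Theorem 8.2].
* If $\Sigma$ is adapted with paths in $L^p_TW_0^{1,p}(\mathcal O;\ell^2)$, then the solution of $dz=\Delta z\,dt+\Sigma\,dW$, $z(0)=0$, has paths in $L^p_TW^{2,p}\cap C_TW^{2-2/p,p}$ [14].

Let $p_0=2$ and $p_{j+1}=\min\{d,(1+2/d)p_j\}$. Suppose first that $\sup|g^{-1}-A_0|$ is small for some such $A_0$. Let $\tilde u$ be any solution of (1.2). By a Neumann series, the first statement holds for $\partial_t-A(\tilde u)\Delta$, for each of the finitely many exponents $p_j$.

Assume that $\tilde u\in L^p_TW^{1,p}$ with $p=p_j$. This is true for $j=0$. Take $\Sigma=(A\sigma)(\tilde u)$ in the second statement. Then $y=\tilde u-z\in\mathcal W_2$ satisfies
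$$
\partial_ty-A(\tilde u)\Delta y=(A(\tilde u)-I)\Delta z+(Af+S)(\tilde u)\in L^p_TL^p,\qquad y(0)=u_0 .
$$
Existence in $\mathcal W_p$ and uniqueness in $\mathcal W_2$, applied to $y-u_0$, give $y\in\mathcal W_p$. So $\tilde u\in L^p_TW^{2,p}\cap L^\infty_TH^1$. The Gagliardo–Nirenberg inequality then gives $\nabla\tilde u\in L^{(1+2/d)p}((0,T)\times\mathcal O)$.

After finitely many steps,
$$
\tilde u\in L^d_TW^{2,d}\cap C_TW^{2-2/d,d}\subset C([0,T]\times\overline{\mathcal O}).
$$
The estimate in part (a) now gives pathwise uniqueness. Theorem 2 and [12] then provide a regular solution with $\zeta=T$. Taking $A_0=I$ proves the second assertion of (b).

For general $g$, let $A_0(x)=g(x,u_0(x))^{-1}$ and
$$
\tilde g(x,y)=g\big(x,u_0(x)+\pi(y-u_0(x))\big).
$$
Here $\pi\in C_c^\infty(\mathbb R^r;\mathbb R^r)$ has small supremum norm and equals the identity on a ball of radius $2\delta>0$ about the origin. The preceding argument applies to $\tilde g$. The resulting solution solves the original equation until $\|\tilde u(t)-u_0\|_{L^\infty}$ reaches $\delta$. By continuity, this time is almost surely positive.

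### Part (c)

Let $\mathcal O$ be the unit ball, let $f=\sigma=0$, and take
$$
g(y)=\begin{pmatrix}1&0\\ \tanh y_2&1\end{pmatrix},\qquad u_0=(|x|^{-1/4}-1,\,0)\in H^1 .
$$
Then (P) holds with $\gamma=1/2$. Equation (1.2) becomes
$$
\partial_tu_1=\Delta u_1,\qquad \partial_tu_2=\Delta u_2+F\tanh u_2,\qquad F=-\partial_tu_1\in L^2_TL^2 .
$$
One solution has $u_2=0$. We construct another.

We have $F(t)=c\,e^{t\Delta}|x|^{-9/4}\ge0$ with $c>0$. Comparison with the Dirichlet heat kernel of the ball of radius $2\sqrt t$ gives
$$
F(t,x)\ge c\,t^{-9/8}\qquad\text{for }|x|\le\sqrt t\le\tfrac12 .
$$
Let $\psi=(1-s)_+^3$, where $s=|x|^2/t$. For $s<1$,
$$
(\partial_t-\Delta)\psi=t^{-1}(1-s)\big[3(s+2d)(1-s)-24s\big]\le Ct^{-1}\psi,
$$
because the bracket is negative near $s=1$. Hence $(\partial_t-\Delta)\psi\le F\tanh\psi$ on some interval $(0,t_0)$. Since $d\ge3$, both $\partial_t\psi$ and $\Delta\psi$ are square integrable there. Also $\psi(t)\to0$ in $L^2$ as $t\to0$.

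The map
$$
\mathcal Tz(t)=\int_0^te^{(t-t')\Delta}(F\tanh z)(t')\,dt'
$$
is order preserving. The function $z_0=\psi1_{\{t\le t_0\}}$ satisfies $z_0\le\mathcal Tz_0$. Its iterates increase and are bounded by $\int_0^te^{(t-t')\Delta}F\,dt'$. They converge to a fixed point $z\ge z_0$, so $z\ne0$.

Since $F\tanh z\in L^2_TL^2$, we have $z\in C_TH^1\cap L^2_TH^2$ and $z(0)=0$. Thus $(u_1,z)$ is a second solution. ∎
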